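\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Poincar\'e polynomials via the orbit of the origin]{The Andersen--Jantzen--Pei identity \\ via the orbit of the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in the root system, of the identity of Andersen, Jantzen and Pei that expands the Poincar\'e polynomial of a stabiliser in the affine Weyl group along the Kostant cascade.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced irreducible root system $\Phi$ with basis $\Delta$, Weyl group $W$ and largest short root $\beta_1$. If there is only one root length, every root counts as short. We scale the invariant scalar product so that $(\gamma,\gamma)=2$, that is $\gamma^\vee=\gamma$, for short roots $\gamma$. The affine Weyl group $W^\aff=\Z\Phi\rtimes W$ has as simple reflections the $s_\alpha$ with $\alpha\in\Delta$ and the reflection $s_0$ in the hyperplane $(x,\beta_1)=1$. Its fundamental alcove is
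\[
\A=\{\,x\in\R\Phi \mid x \text{ dominant},\ (x,\beta_1)\le 1\,\}.
\]

For a finite subgroup $U$ generated by simple reflections put $P(U)=\sum_{u\in U}t^{l(u)}$, with $l$ the length function, and abbreviate $P(U)/P(U')$ to $P(U/U')$. Subscripts denote stabilisers, and $W_{\lambda,\xi}=W_\lambda\cap W_\xi$. For dominant $\xi\neq0$ put
\[
\ell_\xi=\deg P\bigl(\langle W_\xi,s_0\rangle/W_\xi\bigr).
\]
(The group $\langle W_\xi,s_0\rangle$ is written $W_\xi^\aff$ in \cite{AJP}; we keep that symbol for true stabilisers.) Finally, let $(\K,\preccurlyeq)$ be the Kostant cascade \cite{K}, in the short root version described in Section~\ref{S:cascade}, and put
\[
\xi_\beta=\sum_{\beta'\preccurlyeq\beta}\beta'\qquad(\beta\in\K).
\]
The main theorem of \cite{AJP} reads as follows.

\begin{theorem}[Andersen, Jantzen, Pei]\label{T:main}
For every $\lambda\in\A$,
\begin{equation}\label{E:main}
P(W_\lambda^\aff/W_\lambda)=1+\sum_{\beta}t^{\ell_{\xi_\beta}}\,P(W_\lambda/W_{\lambda,\xi_\beta}),
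\end{equation}
where $\beta$ runs through the elements of $\K$ for which $\xi_\beta$ is dominant and $(\xi_\beta,\xi_\beta)=2(\xi_\beta,\lambda)$.
\end{theorem}

The identity arose from the Verlinde formula for Higgs bundles \cite{AGP}. In \cite{AJP} it is first verified for minuscule $\lambda$, one type at a time, by computing with Gaussian polynomials and with the Poincar\'e polynomials of $E_6$ and $E_7$. The exponents and the range of summation are matched against tables, and the result is then carried over to general $\lambda$ through an auxiliary root system. An appendix to that paper makes the last step uniform, but still rests on the minuscule computations. We know of no other earlier proof.

Here we treat all $\Phi$ and all $\lambda$ at once, using only textbook facts about reflection groups. We show that both sides of \eqref{E:main} count the points of the orbit $W_\lambda^\aff\cdot0$, weighted by a number of separating hyperplanes. Two observations do most of the work. A non-zero dominant point $\xi$ of the orbit has $\xi/2$ on the affine wall of $\A$, and this explains the exponent $\ell_\xi$. The orbit lies in the cone spanned by the positive roots, and this forces $\xi$ to be a sum along the cascade.

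Several of the underlying ideas are old. Splitting a parabolic quotient along double cosets goes back to Kilmoyer and Solomon, see \cite{S}. For a parabolic subgroup with abelian unipotent radical, Richardson, R\"ohrle and Steinberg \cite{RRS} represent the double cosets by products of reflections in orthogonal roots, of the kind introduced by Harish-Chandra. This is the closest precedent for our description of the orbit. Products of commuting affine reflections, and dominant sums along the cascade, also occur in the study of nilpotent orbits of height two \cite{GMP,CFG}. No result of these papers or of \cite{AJP} is used below.

In Section~\ref{S:poincare} we list the standard facts we need and write a quotient of Poincar\'e polynomials as a sum over an orbit. In Section~\ref{S:orbit} we obtain \eqref{E:main} with the sum taken over the non-zero dominant points of $W_\lambda^\aff\cdot0$. Section~\ref{S:cascade} decomposes these points along the cascade, and Section~\ref{S:proof} concludes the proof.

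\section{Poincar\'e polynomials and mirrors}\label{S:poincare}

We write $x\le y$ if $y-x$ is a non-negative combination of simple roots, and $\supp x$ for the set of simple roots occurring in $x$. Connectedness refers to the Dynkin diagram. The reflections in $W^\aff$ are the maps
\[
s_{\alpha,k}(x)=x-\bigl((x,\alpha^\vee)-k\bigr)\alpha\qquad(\alpha\in\Phi,\ \alpha>0,\ k\in\Z).
\]
The fixed hyperplane $H_{\alpha,k}$ of $s_{\alpha,k}$ is called a \emph{mirror} of any subgroup containing $s_{\alpha,k}$. The following facts can be found in \cite[Ch.~IV--VI]{B} or \cite[Ch.~1, 2, 4]{H}.

\begin{itemize}
\item[(F1)] The alcove $\A$ meets each $W^\aff$-orbit exactly once. If $\mu\in\A$, then $0\le(\mu,\alpha^\vee)\le1$ for all positive roots $\alpha$, we have $w\mu\le\mu$ for all $w\in W$, and $W_\mu^\aff$ and $W_\mu$ are finite and generated by the simple reflections they contain.
\item[(F2)] Let $U$ be a finite subgroup generated by simple reflections, and $C$ its open chamber containing the interior of $\A$. Then $\overline C$ meets each $U$-orbit exactly once. The length of $u\in U$ is the number of mirrors of $U$ separating $C$ from $uC$, and the reflection $s$ in any of these satisfies $l(su)<l(u)$. The degree of $P(U)$ is the number of mirrors of $U$. For $x\in\overline C$, each coset in $U/U_x$ has a unique shortest element $u$, and $P(U/U_x)$ is the sum of the corresponding $t^{l(u)}$.
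\item[(F3)] The support of a root is connected. If $I\subset\Delta$ is connected and $\Phi\cap\Z I$ contains short roots, then one of them, $\beta$, is the largest for $\le$. It satisfies $\supp\beta=I$ and $(\beta,\alpha)\ge0$ for all $\alpha\in I$.
\end{itemize}

For $U$ as in (F2), let $n_U(y)$ be the number of mirrors of $U$ that strictly separate the point $y$ from the interior of $\A$. The next lemma is well known.

\begin{lemma}\label{L:count}
If $x\in\overline C$, then $P(U/U_x)=\sum_{y\in Ux}t^{n_U(y)}$.
\end{lemma}

\begin{proof}
Let $y\in Ux$, and let $u\in U$ be shortest with $ux=y$. We must show that $l(u)=n_U(y)$. A mirror through $y$ does not separate $C$ from $uC$, as its reflection $s$ would give a shorter element $su$ with $sux=y$. Every other mirror has $y$ and $uC$ on the same side, because $y\in u\overline C$.
\end{proof}

By (F1), we also have for every $\mu\in\A$:
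\begin{equation}\label{E:mirrors}
\{\text{mirrors of }W_\mu^\aff\}=\{\text{mirrors of }W_\mu\}\sqcup\{\,H_{\alpha,1}\mid\alpha\in\Phi,\ (\mu,\alpha^\vee)=1\,\}.
\end{equation}

\section{The orbit of the origin}\label{S:orbit}

From now on $\lambda\in\A$ is fixed. Put
\[
X=W_\lambda^\aff\cdot0\subset\Z\Phi,\qquad X^+=\{\,\xi\in X\mid \xi\text{ dominant},\ \xi\ne0\,\}.
\]
If $x\mapsto wx+\xi$ fixes $\lambda$, then $\xi=\lambda-w\lambda$. So every $\xi\in X$ has this form for some $w\in W$, and (F1) gives
\begin{equation}\label{E:basic}
\xi\ge0,\qquad |(\xi,\alpha^\vee)-(\lambda,\alpha^\vee)|\le1\quad\text{for all }\alpha\in\Phi.
\end{equation}
Since $(\xi,\alpha^\vee)$ is an integer and $(\lambda,\alpha^\vee)\le1$, it follows that
\begin{equation}\label{E:two}
(\xi,\alpha^\vee)>1\quad\Longrightarrow\quad(\xi,\alpha^\vee)=2\ \text{ and }\ (\lambda,\alpha^\vee)=1.
\end{equation}

\begin{lemma}\label{L:peel}
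Let $\xi\in X$, $\xi\neq0$.
\begin{itemize}
\item[(a)] Some short root $\gamma$ satisfies $(\xi,\gamma)=2$. If $\xi$ is dominant, then $\gamma=\beta_1$ does.
\item[(b)] Every such $\gamma$ satisfies $\xi-\gamma\in X$ and $0<\gamma\le\xi$.
\item[(c)] The support of $\xi$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $w\in W$ with $w\xi$ dominant, taking $w=1$ if $\xi$ is dominant. As a non-zero point of $W^\aff\cdot0$, the point $w\xi$ lies outside $\A$. Thus $(w\xi,\beta_1)>1$, and \eqref{E:two} applies to $\gamma=w^{-1}\beta_1$.

(b) By \eqref{E:two} we have $(\lambda,\gamma)=1$, so $\gamma>0$ and $s_{\gamma,1}$ fixes $\lambda$. Hence $X$ contains $s_{\gamma,1}(\xi)=\xi-\gamma$, and $\xi-\gamma\ge0$ by \eqref{E:basic}.

(c) By (a), (b) and induction on the height, $\xi$ is a sum of short positive roots $\gamma$ with $(\lambda,\gamma)=1$. In particular $\lambda\neq0$; choose $\alpha\in\Delta$ with $(\lambda,\alpha)>0$. Each of these $\gamma$ has $\alpha$ in its support, for otherwise $\beta_1\ge\gamma+\alpha$ and $(\lambda,\beta_1)>1$. So $\supp\xi$ is a union of connected sets with a common element.
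\end{proof}

\begin{proposition}\label{P:sum}
We have
\[
P(W_\lambda^\aff/W_\lambda)=1+\sum_{\xi\in X^+}t^{\ell_\xi}\,P(W_\lambda/W_{\lambda,\xi}).
\]
\end{proposition}

\begin{proof}
Put $N(\xi)=\#\{\,\alpha\in\Phi\mid(\xi,\alpha^\vee)=2\,\}$, a $W$-invariant function. For $\alpha>0$, the hyperplane $H_{\alpha,1}$ strictly separates $\xi$ from the interior of $\A$ if and only if $(\xi,\alpha^\vee)>1$. Therefore \eqref{E:mirrors} and \eqref{E:two} give
\[
n_{W_\lambda^\aff}(\xi)=N(\xi)+n_{W_\lambda}(\xi)\qquad\text{for all }\xi\in X.
\]

Each $W_\lambda$-orbit in $X$ has exactly one point $\xi$ in the closed chamber of $W_\lambda$, that is, with $(\xi,\alpha)\ge0$ for the simple roots $\alpha$ orthogonal to $\lambda$. This point is dominant: for the other simple roots, \eqref{E:basic} shows that the integer $(\xi,\alpha^\vee)$ is greater than $-1$. So $X^+\cup\{0\}$ is a set of representatives for the $W_\lambda$-orbits in $X$. Apply Lemma~\ref{L:count} first to $W_\lambda^\aff$ and the point $0$, whose stabiliser is $W_\lambda$, and then to $W_\lambda$ and each representative. This gives
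\[
P(W_\lambda^\aff/W_\lambda)=\sum_{\xi\in X}t^{N(\xi)+n_{W_\lambda}(\xi)}=1+\sum_{\xi\in X^+}t^{N(\xi)}\,P(W_\lambda/W_{\lambda,\xi}).
\]

It remains to see that $N(\xi)=\ell_\xi$ for $\xi\in X^+$. By Lemma~\ref{L:peel}(a), the point $\mu=\xi/2$ lies in $\A$ and is fixed by $s_0$. So $W_\mu=W_\xi$ and, by (F1), $W_\mu^\aff=\langle W_\xi,s_0\rangle$. Now (F2) and \eqref{E:mirrors} show that $\ell_\xi$ is the number of roots $\alpha$ with $(\mu,\alpha^\vee)=1$, which is $N(\xi)$.
\end{proof}

\section{The Kostant cascade}\label{S:cascade}

Following \cite{AJP}, we build $\K$ recursively, starting from $\beta_1$. Given $\beta\in\K$, consider the connected components $I$ of
\[
\Delta^0(\beta)=\{\,\alpha\in\supp\beta\mid(\beta,\alpha)=0\,\}.
\]
Whenever $\Phi\cap\Z I$ contains short roots, the largest of them is added to $\K$ and called a \emph{successor} of $\beta$. We write $\beta\preccurlyeq\beta'$ if $\beta'$ is reached from $\beta$ by a possibly empty sequence of passages to a successor. Thus $\K$ is a tree with root $\beta_1$, and the $\xi_\beta$ are the sums along the paths that start at $\beta_1$. By construction the elements of $\K$ are pairwise orthogonal, so $\beta\mapsto\xi_\beta$ is injective.

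\begin{lemma}\label{L:path}
Let $\beta\in\K$ and $\eta\in X$, $\eta\neq0$. Suppose that $\supp\eta\subset\supp\beta$ and that $(\eta,\alpha)\ge0$ for all $\alpha\in\supp\beta$. Then $\eta=\beta^{(1)}+\dots+\beta^{(m)}$, where $\beta^{(1)}=\beta$ and each $\beta^{(i+1)}$ is a successor of $\beta^{(i)}$.
\end{lemma}

\begin{proof}
We argue by induction on the size of $\supp\beta$. Lemma~\ref{L:peel} provides a short root $\gamma$ with $(\eta,\gamma)=2$ and $0<\gamma\le\eta$. Its support lies in $\supp\beta$, so $\gamma\le\beta$ by (F3), and the hypothesis on $\eta$ gives $(\eta,\beta)\ge(\eta,\gamma)=2$. Hence $(\eta,\beta)=2$ by \eqref{E:two}, and $\eta'=\eta-\beta$ lies in $X$ by Lemma~\ref{L:peel}(b). If $\eta'=0$, we are done.

Otherwise, $\eta'$ is a non-negative combination of elements of $\supp\beta$, and $(\eta',\beta)=0$. As $(\alpha,\beta)\ge0$ for all $\alpha\in\supp\beta$, we get $\supp\eta'\subset\Delta^0(\beta)$. By Lemma~\ref{L:peel} applied to $\eta'$, the set $\supp\eta'$ is connected and contains the support of a short root. It therefore lies in $\supp\beta'$ for some successor $\beta'$ of $\beta$. For $\alpha\in\supp\beta'$ we have $(\eta',\alpha)=(\eta,\alpha)\ge0$, so the induction hypothesis applies to $\beta'$ and $\eta'$.
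\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In view of Proposition~\ref{P:sum}, it suffices to show that $X^+$ is the set of dominant $\xi_\beta$ with $(\xi_\beta,\xi_\beta)=2(\xi_\beta,\lambda)$.

Let $\xi\in X^+$. Lemma~\ref{L:path}, applied to $\beta_1$ and $\xi$, shows that $\xi=\xi_\beta$ for some $\beta\in\K$. Since $W_\lambda^\aff$ acts by isometries fixing $\lambda$, the points $\xi$ and $0$ have the same distance from $\lambda$. This says that $(\xi,\xi)=2(\xi,\lambda)$.

Conversely, let $\xi_\beta$ be dominant with $(\xi_\beta,\xi_\beta)=2(\xi_\beta,\lambda)$. It is a sum of $m\geq1$ orthogonal short roots $\beta'$, so $(\xi_\beta,\xi_\beta)=2m$ and $\sum_{\beta'}(\beta',\lambda)=m$. No term of this sum exceeds $1$, so all terms equal $1$, and each $s_{\beta',1}$ fixes $\lambda$. Now $s_{\beta',1}(x)=x+\beta'$ whenever $x$ is orthogonal to $\beta'$. The product of these $m$ reflections therefore sends $0$ to $\xi_\beta$, and $\xi_\beta\in X^+$.
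\end{proof}

\begin{example}
Take $\Phi$ of type $A_{a+b-1}$ in $\R^{a+b}$, and let $\lambda$ be the $a$-th fundamental weight. Then $X$ consists of the vectors having, for some $r$, exactly $r$ entries $1$ among the first $a$ coordinates, $r$ entries $-1$ among the last $b$, and zeros elsewhere. Such a vector has $N(\xi)=r^2$, and \eqref{E:main} becomes the classical identity
\[
\genfrac{[}{]}{0pt}{}{a+b}{a}=\sum_{r=0}^{\min(a,b)}t^{r^2}\genfrac{[}{]}{0pt}{}{a}{r}\genfrac{[}{]}{0pt}{}{b}{r}
\]
for Gaussian polynomials, which is one of the inputs to the proof in \cite{AJP}.
\end{example}

\end{document}
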